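\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Superactivation in Secure Computing\\ with Perfect Confidentiality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two terminals with correlated data communicate interactively in public, in order to share a private value or a secret key. An eavesdropper hears the communication and has side information of its own. We show that this task can be superactivated with purely classical resources. For every $E>0$ we give two explicit sources, each with two bits per terminal, such that $n$ samples of either source do not yield one reliable bit with leakage below $2^{-nE}$, while the two sources together yield a positive rate with leakage exactly zero. The first source has zero capacity even under weak secrecy. We do not know if the same is true of the second, so superactivation under merely vanishing leakage remains open.
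\end{abstract}

\section{Introduction}\label{s_int}

Consider two terminals that observe the components $X^n$ and $Y^n$ of a memoryless source and may talk over a noiseless public channel for any number of rounds. An eavesdropper records the conversation and also observes a third component $Z^n$. One terminal is to compute a private function of data held by the other, and the eavesdropper must not learn its value. When that value is a uniform random string, the task is secret key (SK) generation \cite{Mau93,AhlCsi93}. Some sources permit the task and others do not. Our question is: \emph{Can two sources that are each useless for this task be useful together?} When they are, we speak of \emph{superactivation}.

For an eavesdropper without side information, secure computability was studied by Tyagi, Narayan and Gupta \cite{Tya11} and by Tyagi \cite{Tya13}. Their conditions compare two rates, and their protocols rest on SK generation \cite{CsiNar04}. In that setting the SK capacity of two terminals is $I(X\wedge Y)$. It is additive, so it cannot be superactivated. With side information no formula is known, and the question above was raised by Prettico and Ac\'in \cite{PreAci13}. It was raised again by Pauwels, Gisin and Renner \cite{Pau26}, after they found the first source with bound information \cite{GisWol00}.

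In this paper, we answer the question affirmatively for perfect secrecy, and for exponential secrecy with any prescribed exponent. Let $C_E$ be the largest rate attainable with vanishing error and leakage at most $2^{-nE}$. Thus $C_\infty$ corresponds to zero leakage, and we write $C_0$ for the usual SK capacity. For every $E>0$ we construct sources $P$ and $Q$ with
\begin{align}\label{e_main}
C_E(P)=C_E(Q)=0,\qquad C_\infty(P\times Q)>0 .
\end{align}
The converses cover all interactive, randomized protocols, and the joint protocol has two messages. It follows that two secure computing tasks can each be impossible with perfect confidentiality and yet be possible together.

This falls short of the question in its original form, which concerns $C_0$. We prove $C_0(P)=0$. For $Q$ we prove only that the leakage cannot decay faster than an exponent that we can make arbitrarily small. Section~\ref{s_disc} describes the remaining gap.

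The construction is algebraic. A perfect key exists exactly when some product $\alpha(x^n)b(y^n)$, with $b\geq0$, is invisible to the eavesdropper and visible to the other terminal. In $P$, the eavesdropper sees noisy entries of a product of two positive definite matrices. In $Q$, it sees noisy coefficients of a product of two polynomials. Neither kind of product can vanish, at any blocklength. Given both sources, however, the terminals can use $P$ to supply \emph{matrix} coefficients for the polynomials in $Q$, and a product of matrix polynomials can vanish.

Superactivation is known for three or more honest classical parties \cite{Aci04}, for wiretap channels with an active adversary \cite{BocSch13}, and for the private capacity of quantum channels \cite{ZhuWan26,Uth26}. To our knowledge, (\ref{e_main}) is the first instance for two terminals and a passive classical eavesdropper. Its closest relative is the superactivation of zero-error capacity of quantum channels by Duan \cite{Dua09} and by Cubitt, Chen and Harrow \cite{Cub11}. From these works we borrow the idea of two orthogonal subspaces whose tensor powers each detect all product vectors. Our converse for $P$ uses a signed estimator whose second moment tensorizes, as do Sun, Bhatti and Elkouss \cite{Sun26} (see also \cite{Mis26}). Their auxiliary variable is classical, and we replace it by noncommuting matrices. Positive matrices were used to rule out keys from entangled quantum states in \cite{Ope26,Bla26}.

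The next section states the problem and describes the two sources. Section~\ref{s_res} contains the results, and Sections~\ref{s_suf} and \ref{s_nec} prove them.

\vspace{0.2cm}
{\it Notation.} All random variables (rvs) take finitely many values, logarithms are to the base $2$, and $h$ is the binary entropy function. A source is a joint probability mass function (pmf) $P$ of $(X,Y,Z)$. We write $P^n$ for its $n$-fold product, and we drop the argument $z$ to denote the marginal of $(X,Y)$. The source $P\times Q$ consists of independent samples of $P$ and $Q$. For real square matrices, $\tau$ is the trace normalized by $\tau(I)=1$, and $\langle\Phi,\Psi\rangle=\tau(\Phi^T\Psi)$. The symbol $\E$ applied to a function denotes its average over uniformly distributed arguments.

\section{Problem formulation}\label{s_form}

Terminal $1$ observes $(X^n,R_1)$ and terminal $2$ observes $(Y^n,R_2)$. The private rvs $R_1$, $R_2$ and the triple $(X^n,Y^n,Z^n)$ are mutually independent.

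\begin{definition}\label{d_prot}
In a \emph{protocol}, the terminals exchange finitely many messages. Each message is a function of its sender's observation and of the earlier messages. Let $\bF$ be the transcript. Terminal $i$ then forms an output $K_i$, with values in a set $\cK$, from its observation and $\bF$. The \emph{error} is $\ep=\Pr(K_1\neq K_2)$. For a pmf $\pi$ on $\cK$, the \emph{leakage} $\la_i$ is the total variation distance between $P_{K_i\bF Z^n}$ and $\pi\times P_{\bF Z^n}$.
\end{definition}

For SK generation, $\pi$ is uniform. For secure computing, $K_1$ is the value of a private function of data contained in $R_1$, and $\pi$ is its pmf.

\begin{definition}\label{d_cap}
Let $\pi$ be uniform and $0<E\leq\infty$. The capacity $C_E$ is the supremum of the rates $R\geq 0$ for which there are protocols, for all large $n$, with $|\cK|\geq2^{nR}$, $\ep\to0$ and
$$\min\{\la_1,\la_2\}\leq 2^{-nE}.$$
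The capacity $C_0$ is defined in the same way with $\min\{\la_1,\la_2\}\to0$.
\end{definition}

\begin{remark*}
As in \cite{Mau93,AhlCsi93}, the secret is a value that one terminal holds exactly and the other recovers with high probability. Either terminal may be the holder. Clearly $C_\infty\leq C_E\leq C_0$, and $C_0$ is the usual SK capacity.
\end{remark*}

In both of our sources, each terminal observes a symbol from $\cV=\{-1,1\}^2$.

\begin{example}[The source $P$]\label{ex_P}
The matrices
$$\sigma_0=I,\quad \sigma_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad \sigma_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}$$
and $\sigma_3=\sigma_1\sigma_2=-\sigma_2\sigma_1$ form an orthonormal basis of the real $2\times2$ matrices. For $x\in\cV$, let $x\cdot\sigma=x_1\sigma_1+x_2\sigma_2$ and
$$A_x=I+\tfrac18\,x\cdot\sigma .$$
This matrix is symmetric, with eigenvalues $1\pm\sqrt2/8$. We have $A_xA_y=\sum_{j=0}^3m_j\sigma_j$, where
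\begin{align*}
m_0&=1+\tfrac1{64}\,x\cdot y, & m_3&=\tfrac1{64}(x_1y_2-x_2y_1),\\
m_1&=\tfrac18(x_1+y_1), & m_2&=\tfrac18(x_2+y_2).
\end{align*}
The eavesdropper's symbol is $z=(j,s)\in\{1,2,3\}\times\{-1,1\}$, and
\begin{align}\label{e_P}
P(x,y,z)=\frac{m_0+3sm_j}{96}=\frac{\langle I+3s\sigma_j,A_xA_y\rangle}{96}.
\end{align}
This is positive, since $m_0\geq31/32$ and $3|m_j|\leq3/4$. Its marginal is $P(x,y)=\tau(A_xA_y)/16$, which sums to $1$. \qed
\end{example}

\begin{example}[The source $Q$]\label{ex_Q}
Denote the terminals' symbols by $u,v\in\cV$, and put $u_3=u_1u_2$. Consider the following seven functions, each bounded by $1$ in absolute value:
\begin{align*}
\zeta_1&=\tfrac1{129}\big(u_3-64(u_1v_1+u_2v_2)\big),\\
\zeta_2&=\tfrac13(u_1-2u_3v_1),\qquad \zeta_3=\tfrac13(u_2-2u_3v_2),\\
\zeta_4&=\tfrac12(u_1v_1-u_2v_2),\quad\ \, \zeta_5=\tfrac12(u_1v_2+u_2v_1),\\
\zeta_6&=v_1,\qquad \zeta_7=v_2 .
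\end{align*}
Fix $0<\rho\leq1/4$. The eavesdropper's symbol is $w=(j,s)\in\{1,\dots,7\}\times\{-1,1\}$, and
\begin{align}\label{e_Q}
Q(u,v,w)=\frac{1+\rho\,\zeta_4(u,v)+\frac s2\,\zeta_j(u,v)}{224}.
\end{align}
This is positive, with marginal $Q(u,v)=(1+\rho\zeta_4)/16$. The coefficients are chosen so that, for $e_\theta=(\cos\theta,\sin\theta)$, the function
\begin{align}\label{e_fact}
\xi_\theta(u,v)=(u_3+8\,e_\theta\cdot u)(1-16\,e_\theta\cdot v)
\end{align}
has the expansion
\begin{align}\nonumber
\xi_\theta=129\,\zeta_1&+24(\zeta_2\cos\theta+\zeta_3\sin\theta)\\\label{e_exp}
&-128(\zeta_4\cos2\theta+\zeta_5\sin2\theta).
\end{align}
Here $e_\theta\cdot u=u_1\cos\theta+u_2\sin\theta$. \qed
\end{example}

\section{Perfect secrecy and its superactivation}\label{s_res}

We first characterize the sources with $C_\infty>0$. Fix a source $P$ and a blocklength $n$. For real functions $g$ on $\cX^n\times\cY^n$, $\alpha$ on $\cX^n$ and $b\geq0$ on $\cY^n$, let
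\begin{align*}
\Lambda(g)&=\sum_{z^n}\Big|\sum_{x^n,y^n}g(x^n,y^n)P^n(x^n,y^n,z^n)\Big|,\\
\Gamma(\alpha,b)&=\sum_{y^n}b(y^n)\Big|\sum_{x^n}\alpha(x^n)P^n(x^n,y^n)\Big|.
\end{align*}
Think of $\alpha$ as a signal at terminal $1$ and of $b$ as a filter at terminal $2$. Then $\Lambda(\alpha\otimes b)$ measures how visible the filtered signal is to the eavesdropper, and $\Gamma(\alpha,b)$ how visible it is to terminal $2$.

\begin{theorem}\label{t_1}
A source has $C_\infty>0$ if and only if, for some $n$, there are $\alpha$ and $b\geq0$ with
\begin{align}\label{e_wit}
\Lambda(\alpha\otimes b)=0<\Gamma(\alpha,b),
\end{align}
or the same holds with the terminals interchanged.
\end{theorem}

Our main result shows that condition (\ref{e_wit}) can fail for two sources, at every $n$, and hold for their product at $n=1$. Let
$$R_\rho=\frac14\left[1-h\Big(\frac12-\frac\rho{384}\Big)\right]>0 .$$

\begin{theorem}\label{t_2}
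Let $P$ and $Q$ be the sources in (\ref{e_P}) and (\ref{e_Q}).
\begin{itemize}
\item[(i)] For every protocol on $P$ and every $\phi:\cK\to\{0,1\}$, the bit $\phi(K_1)$ can be guessed from $(\bF,Z^n)$ with error probability at most $4\ep$. In particular, $C_0(P)=0$.
\item[(ii)] Every protocol on $n$ samples of $Q$ satisfies, for every $\pi$,
\begin{align}\label{e_Qb}
1-\ep\leq\max_k\pi(k)+2(1+10^3\rho)^n\min\{\la_1,\la_2\}.
\end{align}
In particular, $C_E(Q)=0$ for $E>\log(1+10^3\rho)$.
\item[(iii)] $C_\infty(P\times Q)\geq R_\rho$, and two messages suffice.
\end{itemize}
Hence, for every $0<E\leq\infty$, (\ref{e_main}) holds for all sufficiently small $\rho$.
\end{theorem}

\begin{remark*}
Part (i) also excludes weak secrecy. Apply it to each bit of $K_1$. For $\ep\leq1/8$, Fano's inequality gives
\begin{align}\label{e_weak}
H(K_1|\bF,Z^n)\leq\lceil\log|\cK|\rceil\,h(4\ep).
\end{align}
The bounds in (i) and (ii) are proved one transcript at a time. They therefore remain valid conditionally on any event determined by $\bF$, such as a decision not to abort.
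\end{remark*}

We next state the consequence for secure computing. Let $M$ and $M'$ be bits that are independent of each other and of the sources, with $0<H(M)=H(M')<R_\rho/2$. In the first task the source is $P$, terminal $1$ also observes i.i.d.\ copies $M^n$, and terminal $2$ must compute the private function $M^n$. The second task is the same with $Q$ and $M'$.

\begin{corollary}\label{c_1}
In the first task, $\ep\to0$ forces $\frac1nI(M^n\wedge\bF,Z^n)\to H(M)$. In the second task, $\ep\to0$ forces $\la_1\geq(\frac12-o(1))(1+10^3\rho)^{-n}$. The two tasks can be performed together with $\ep\to0$ and with $(M^n,M'^n)$ exactly independent of the eavesdropper's entire view.
\end{corollary}

{\it Proof:} Regard the private data as part of $R_1$ and as the output $K_1$. The first two claims follow from (\ref{e_weak}) and (\ref{e_Qb}). For the third, terminal $1$ compresses $(M^n,M'^n)$ at a rate below $R_\rho$ and sends the index by the protocol of Section~\ref{s_suf}. There, the distribution of the eavesdropper's view does not depend on the index sent. \qed

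\section{Proof of sufficiency}\label{s_suf}

{\it Sufficiency of (\ref{e_wit}) in Theorem \ref{t_1}:} Rescale so that $|\alpha|\leq1$ and $b\leq1$. From each block of $n$ samples, terminal $1$ draws $S\in\{-1,1\}$ with conditional mean $\alpha(X^n)$. Terminal $2$ draws $T\in\{0,1\}$ with conditional mean $b(Y^n)$. The condition $\Lambda(\alpha\otimes b)=0$ says that $S$ is exactly uniform given $T=1$ and $Z^n$.

Terminal $2$ announces $T$ for all the blocks. Terminal $1$ encodes its message as a codeword with one symbol $c\in\{-1,1\}$ per block, and announces $cS$ for the blocks with $T=1$. Given the flags and the side information, the pads $S$ on these blocks are independent and uniform. So the eavesdropper's view has the same distribution for every codeword.

Terminal $2$ receives $c$ through the memoryless channel $c\mapsto(Y^n,T,cST)$. The $\ell_1$ distance between its two output pmfs is $2\Gamma(\alpha,b)>0$, so its capacity is positive. Taking $K_1$ to be a uniform message, we get $C_\infty>0$ from the channel coding theorem. \qed

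\vspace{0.2cm}
{\it Proof of Theorem \ref{t_2}(iii):} Terminal $1$ observes $(x,u)$ and terminal $2$ observes $(y,v)$. We use the protocol above with $n=1$ and
\begin{align*}
\alpha(x,u)&=\tfrac13(u_3+x_1u_1+x_2u_2)\in[-1,1],\\
b(y,v)&=\tfrac12+\tfrac14(y_1v_1+y_2v_2)\in[0,1].
\end{align*}

We first check secrecy. Averaging over $x$ and over $y$ gives the matrices
\begin{align*}
\mathcal A_u&:=3\,\E_x[\alpha(x,u)A_x]=u_3I+\tfrac18\,u\cdot\sigma,\\
\mathcal B_v&:=2\,\E_y[b(y,v)A_y]=I+\tfrac1{16}\,v\cdot\sigma .
\end{align*}
By (\ref{e_P}), for $z=(j,s)$,
\begin{align}\label{e_ctx}
\sum_{x,y}\alpha(x,u)b(y,v)P(x,y,z)=\frac{\langle I+3s\sigma_j,\mathcal A_u\mathcal B_v\rangle}{36}.
\end{align}
For a function $\zeta(u,v)$, let $\mathcal N(\zeta)=\E[\zeta\,\mathcal A_u\mathcal B_v]$. For $l=1,2$ we have
\begin{align*}
\E[\mathcal A_u]&=0,&\E[u_3\mathcal A_u]&=I,&\E[u_l\mathcal A_u]&=\sigma_l/8,\\
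\E[\mathcal B_v]&=I,&\E[v_l\mathcal B_v]&=\sigma_l/16 .
\end{align*}
Therefore $\mathcal N(1)=\mathcal N(v_l)=0$, and
\begin{align*}
\mathcal N\big(u_3-64(u_1v_1+u_2v_2)\big)&=I-\tfrac{64}{128}(\sigma_1^2+\sigma_2^2)=0,\\
\mathcal N(u_l-2u_3v_l)&=\tfrac18\sigma_l-\tfrac2{16}\sigma_l=0,\\
\mathcal N(u_1v_1-u_2v_2)&=\tfrac1{128}(\sigma_1^2-\sigma_2^2)=0,\\
\mathcal N(u_1v_2+u_2v_1)&=\tfrac1{128}(\sigma_1\sigma_2+\sigma_2\sigma_1)=0 .
\end{align*}
Every function $Q(\cdot,\cdot,w)$ is a linear combination of $1,\zeta_1,\dots,\zeta_7$. So $\sum_{u,v}Q(u,v,w)\mathcal A_u\mathcal B_v=0$ for every $w$. With (\ref{e_ctx}), this gives $\Lambda(\alpha\otimes b)=0$ for the source $P\times Q$.

It remains to find the rate. The pair $(y,v)$ is uniform. Given this pair, $x$ and $u$ are independent, and the conditional means of $x$, $u_1$, $u_2$, $u_3$ are $y/64$, $\rho v_1/2$, $-\rho v_2/2$, $0$, respectively. The conditional mean of the pad $S$ is thus $\rho D/192$, where
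$$D=\tfrac12(y_1v_1-y_2v_2)\in\{-1,0,1\}.$$
The event $D\neq0$ has probability $1/2$, and $b=1/2$ on it. Hence $T=1$ and $D\neq0$ occur together with probability $1/4$. In that case terminal $2$ computes $cSD$, which differs from $c$ with probability $\frac12-\frac\rho{384}$. The channel to terminal $2$ therefore has capacity at least $R_\rho$. \qed

\section{Proof of necessity}\label{s_nec}

Each message of a protocol constrains only its sender's observation. So the observations consistent with a transcript $f$ form a product set. Averaging over $R_1$ and $R_2$, we obtain nonnegative functions $a_{fk}$ and $b_{fl}$ such that
\begin{align}\nonumber
&\Pr(\bF=f,K_1=k,K_2=l\,|\,x^n,y^n,z^n)\\\label{e_rect}
&\hspace{3.2cm}=a_{fk}(x^n)\,b_{fl}(y^n).
\end{align}
Let $b_f=\sum_lb_{fl}$ and $\alpha_{fk}=a_{fk}-\pi(k)\sum_la_{fl}$. Then
\begin{align}\label{e_leak}
2\la_1=\sum_{f,k}\Lambda(\alpha_{fk}\otimes b_f).
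\end{align}
Also,
\begin{align*}
&\Pr(K_1=K_2)-\sum_k\pi(k)\Pr(K_2=k)\\
&\qquad=\sum_{f,k}\sum_{x^n,y^n}\alpha_{fk}(x^n)b_{fk}(y^n)P^n(x^n,y^n).
\end{align*}
Since $0\leq b_{fk}\leq b_f$, it follows that
\begin{align}\label{e_adv}
1-\ep\leq\max_k\pi(k)+\sum_{f,k}\Gamma(\alpha_{fk},b_f).
\end{align}
The same relations hold with the terminals interchanged.

\vspace{0.2cm}
{\it Necessity of (\ref{e_wit}) in Theorem \ref{t_1}:} Suppose that (\ref{e_wit}) never holds and that $\la_1=0$. Every term in (\ref{e_leak}) vanishes, and hence so does every term of the sum in (\ref{e_adv}). Thus $1-\ep\leq1/|\cK|$ for uniform $\pi$. The case $\la_2=0$ is symmetric. \qed

\vspace{0.2cm}
{\it Proof of Theorem \ref{t_2}(i):} For $z=(j,s)$, let $W_z=I+s\sigma_j$. We claim that every real $2\times2$ matrix $\Phi$ satisfies
\begin{align}\label{e_one}
16\sum_zP(x,y,z)\langle W_z,\Phi\rangle^2\leq\tau(\Phi^TA_x\Phi A_y).
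\end{align}
Write $\Phi=\varphi_0I+\Phi'$ with $\Phi'=\sum_{j=1}^3\varphi_j\sigma_j$. By (\ref{e_P}), the left side is
$$m_0\varphi_0^2+2\varphi_0\sum_{j=1}^3m_j\varphi_j+\frac{m_0}3\sum_{j=1}^3\varphi_j^2 .$$
Since $A_x$ and $A_y$ are symmetric, the right side is
$$m_0\varphi_0^2+2\varphi_0\sum_{j=1}^3m_j\varphi_j+\tau(\Phi'^TA_x\Phi'A_y).$$
The last term is at least $(1-\sqrt2/8)^2\sum_{j=1}^3\varphi_j^2$, and $(1-\sqrt2/8)^2>\frac12>\frac{m_0}3$. This proves (\ref{e_one}).

Both sides of (\ref{e_one}) are positive semidefinite quadratic forms in $\Phi$, and the order between such forms is preserved by tensor products. With $A_{x^n}=\bigotimes_iA_{x_i}$ and $W_{z^n}=\bigotimes_iW_{z_i}$, we get
\begin{align}\nonumber
&16^n\sum_{z^n}P^n(x^n,y^n,z^n)\langle W_{z^n},\Phi\rangle^2\\\label{e_many}
&\hspace{3.2cm}\leq\tau(\Phi^TA_{x^n}\Phi A_{y^n})
\end{align}
for all real $2^n\times2^n$ matrices $\Phi$.

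Replacing $K_i$ by $\phi(K_i)$ does not increase $\ep$, so we may assume $\cK=\{0,1\}$. Fix a transcript $f$ of positive probability, and define the positive semidefinite matrices
$$\mathsf A_k=\sum_{x^n}a_{fk}(x^n)A_{x^n},\qquad \mathsf B_l=16^{-n}\sum_{y^n}b_{fl}(y^n)A_{y^n}.$$
By (\ref{e_rect}), $\Pr(\bF=f,K_1=k,K_2=l)=\tau(\mathsf A_k\mathsf B_l)$. The matrix $\mathsf A=\mathsf A_0+\mathsf A_1$ is positive definite. Let $\Phi_f=\mathsf A^{-1}\mathsf A_1$ and
$$\mathsf H(\Phi)=\Phi^T\mathsf A_0\Phi+(\Phi-I)^T\mathsf A_1(\Phi-I).$$
Completing the square gives
$$\mathsf H(\Phi)=\mathsf H(\Phi_f)+(\Phi-\Phi_f)^T\mathsf A(\Phi-\Phi_f).$$
Taking $\Phi=0$ and $\Phi=I$, we see that $\mathsf H(\Phi_f)\preceq\mathsf A_1$ and $\mathsf H(\Phi_f)\preceq\mathsf A_0$.

On seeing $f$ and $Z^n$, the eavesdropper computes the real number $\hat K=\langle W_{Z^n},\Phi_f\rangle$. As $\langle W_{z^n},I\rangle=1$, we have $\hat K-k=\langle W_{Z^n},\Phi_f-kI\rangle$. Apply (\ref{e_many}) to $\Phi_f-kI$, multiply by $16^{-n}a_{fk}(x^n)b_f(y^n)$, and sum over $x^n$, $y^n$ and $k$. This shows that the expectation of $(\hat K-K_1)^2\mathbf 1(\bF=f)$ is at most
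\begin{align*}
\tau\big(\mathsf H(\Phi_f)(\mathsf B_0+\mathsf B_1)\big)&\leq\tau(\mathsf A_1\mathsf B_0)+\tau(\mathsf A_0\mathsf B_1)\\
&=\Pr(\bF=f,K_1\neq K_2).
\end{align*}
So the mean squared error of $\hat K$ is at most $\ep$. Comparing $\hat K$ with $1/2$ gives a guess that is wrong with probability at most $4\ep$.

Finally, let $\pi$ be uniform with $|\cK|\geq2$, and choose $\phi$ whose mean under $\pi$ lies in $[\frac13,\frac23]$. The guess equals $\phi(K_i)$ with probability at least $1-5\ep$, for $i=1,2$. Under $\pi\times P_{\bF Z^n}$ this probability is at most $2/3$. Hence $\la_i\geq\frac13-5\ep$, and $C_0(P)=0$. \qed

\vspace{0.2cm}
The proof of part (ii) uses two lemmas, in which $\Lambda$ and $\Gamma$ refer to $Q$. For $\cL\subseteq\{1,\dots,n\}$ and $\kappa\in\{1,2\}^{\cL}$, let $u_{\cL,\kappa}=\prod_{i\in\cL}u_{i\kappa_i}$, where $u_{il}$ is the $l$th bit of the $i$th symbol. Define $v_{\cL,\kappa}$ in the same way. The first lemma identifies statistics that the eavesdropper can estimate.

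\begin{lemma}\label{l_est}
For $i\in\cL$, let $\zeta^{(i)}=\sum_{j=1}^7c_{ij}\zeta_j$, with all $|c_{ij}|\leq c$. Then, for every function $g(u^n,v^n)$,
$$\Big|\E\Big[g\prod_{i\in\cL}\zeta^{(i)}(u_i,v_i)\Big]\Big|\leq(14c)^{|\cL|}(1+14\rho)^{n-|\cL|}\Lambda(g).$$
\end{lemma}

{\it Proof:} Let $\chi_i(j,s)=14sc_{ij}$ for $i\in\cL$, and let $\chi_i(j,s)=1-14\rho s\mathbf 1(j=4)$ for $i\notin\cL$. By (\ref{e_Q}), $16\sum_wQ(u,v,w)\chi_i(w)$ equals $\zeta^{(i)}(u,v)$ in the first case and $1$ in the second. The average in the lemma is thus
$$\sum_{w^n}\prod_{i=1}^n\chi_i(w_i)\sum_{u^n,v^n}g(u^n,v^n)Q^n(u^n,v^n,w^n).$$
Now bound each $|\chi_i|$ by its maximum. \qed

The second lemma says that no filter at terminal $2$ can hide a signal of terminal $1$ from these statistics. It depends on the product form of $\alpha\otimes b$, and it is proved in Appendix~A.

\begin{lemma}\label{l_mah}
Let $\alpha(u^n)$ and $b(v^n)$ be real functions, and let $\xi_\theta$ be as in (\ref{e_fact}). Suppose that
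$$\Big|\E\Big[(\alpha\otimes b)\prod_{i\in\cL}\xi_{\theta_i}(u_i,v_i)\Big]\Big|\leq\mu$$
for all angles $(\theta_i)_{i\in\cL}$. Then, for every $\kappa\in\{1,2\}^\cL$,
$$|\E[b]|\cdot|\E[\alpha\,u_{\cL,\kappa}]|\leq2^{-|\cL|}\mu .$$
\end{lemma}

{\it Proof of Theorem \ref{t_2}(ii):} Expanding $\prod_i(1+\rho\zeta_4(u_i,v_i))$ gives
\begin{align}\label{e_Qexp}
16^nQ^n(u^n,v^n)=\sum_{\cL}\Big(\frac\rho2\Big)^{|\cL|}\sum_{\kappa\in\{1,2\}^\cL}\pm\,u_{\cL,\kappa}\,v_{\cL,\kappa},
\end{align}
with signs that depend only on $\kappa$. Hence, for $b\geq0$,
\begin{align}\label{e_G}
\Gamma(\alpha,b)\leq\sum_\cL\rho^{|\cL|}\,\E[b]\max_\kappa|\E[\alpha\,u_{\cL,\kappa}]| .
\end{align}
By (\ref{e_exp}) and Lemma~\ref{l_est} with $c=129$, the hypothesis of Lemma~\ref{l_mah} holds with
$$\mu=1806^{|\cL|}(1+14\rho)^{n-|\cL|}\Lambda(\alpha\otimes b).$$
Substituting in (\ref{e_G}) and summing over $\cL$, we get
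$$\Gamma(\alpha,b)\leq(1+917\rho)^n\Lambda(\alpha\otimes b).$$
With (\ref{e_leak}) and (\ref{e_adv}), this proves (\ref{e_Qb}) for $\la_1$.

For $\la_2$, interchange the terminals. Now there is a filter $a(u^n)\geq0$ and a signal $\beta(v^n)$, and the right side of (\ref{e_G}) becomes
$$\sum_\cL\rho^{|\cL|}\max_\kappa|\E[(a\otimes\beta)\,v_{\cL,\kappa}]| .$$
Each $v_{\cL,\kappa}$ is a product of functions $\zeta_6$ and $\zeta_7$. By Lemma~\ref{l_est} with $c=1$, the sum is at most $(1+28\rho)^n\Lambda(a\otimes\beta)$. This proves (\ref{e_Qb}) for $\la_2$.

If $E>\log(1+10^3\rho)$ and the leakage is at most $2^{-nE}$, the last term in (\ref{e_Qb}) tends to zero. Then $\ep\geq\frac12-o(1)$ for uniform $\pi$ with $|\cK|\geq2$, so $C_E(Q)=0$. \qed

\section{Discussion: The case of vanishing leakage}\label{s_disc}

Theorem~\ref{t_2} would give superactivation of the usual SK capacity if $C_0(Q)$ were zero for some $\rho>0$. We have neither proved nor disproved this. The factor $(1+10^3\rho)^n$ in (\ref{e_Qb}) leaves room for a key whose leakage decays with a smaller exponent.

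One can say a little more. For nonnegative $a$ and $b$, let $Q^n_{w^n}(a,b)=\sum_{u^n,v^n}a(u^n)b(v^n)Q^n(u^n,v^n,w^n)$, and let $Q^n(a,b)$ be its sum over $w^n$. Gohari, G\"unl\"u and Kramer \cite{Goh20} showed that $C_0(Q)>0$ exactly when
\begin{align}\nonumber
&\sum_{w^n}\sqrt{Q^n_{w^n}(a_0,b_0)\,Q^n_{w^n}(a_1,b_1)}\\\label{e_ggk}
&\hspace{2.4cm}\leq\sqrt{Q^n(a_0,b_1)\,Q^n(a_1,b_0)}
\end{align}
fails for some $n$ and some indicator functions $a_0,a_1,b_0,b_1$. No fixed blocklength suffices to establish positivity for the whole family in Example~\ref{ex_Q}.

\begin{proposition}\label{p_N}
For every $N$ there is $\rho_N>0$ such that, for $\rho\leq\rho_N$, (\ref{e_ggk}) holds for all $n\leq N$ and all nonnegative $a_0,a_1,b_0,b_1$.
\end{proposition}

The proof is in Appendix~B. The open question is whether $\rho_N$ can be chosen independently of $N$.

We close by explaining why $P$ needs noncommuting matrices. The zero-capacity proofs in \cite{Goh20,Pau26} exhibit an rv $J$ that makes $X$ and $Y$ conditionally independent, and such that $Z$ is less noisy than $J$ as a channel from $(X,Y)$. A full-support source of that kind cannot take the place of $P$ in Theorem~\ref{t_2}.

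Indeed, a perturbation of the input pmf that leaves the pmf of $Z$ unchanged must then leave that of $J$ unchanged. So each slice $P_{XYJ}(x,y,j)=p_j(x)q_j(y)$ is a linear combination of the slices $P(\cdot,\cdot,z)$. Suppose that $\Lambda(\alpha\otimes b)=0$ for $P\times Q$. Fix $j^n$, and sum $\alpha$ against $\prod_ip_{j_i}(x_i)$ and $b$ against $\prod_iq_{j_i}(y_i)$. The resulting pair has $\Lambda=0$ for $Q$, and so it has $\Gamma=0$ by Theorems~\ref{t_1} and \ref{t_2}(ii). Summing over $j^n$ gives $\Gamma(\alpha,b)=0$. The same holds with the terminals interchanged. In particular, the bound information source of \cite{Pau26} gives no perfect key together with $Q$.

\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

We prove Lemma~\ref{l_mah}. The Mahler measure $\mathsf M(p)$ of a nonzero polynomial $p$ in several complex variables is the exponential of the mean of $\ln|p|$ over the unit torus. From the definition, $\mathsf M(pq)=\mathsf M(p)\mathsf M(q)$, and $\mathsf M(p)$ is at most the maximum of $|p|$ on the torus. We use the following inequality of Mahler \cite{Mah62}. If $p$ has degree at most $d_i$ in its $i$th variable $t_i$, then the coefficient $c_r$ of $\prod_it_i^{r_i}$ satisfies
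\begin{align}\label{e_mah}
|c_r|\leq\mathsf M(p)\prod_i\binom{d_i}{r_i}.
\end{align}

By (\ref{e_fact}), the average in the hypothesis of the lemma is the product of
\begin{align*}
p(\theta)&=\E\Big[\alpha\prod_{i\in\cL}(u_{i3}+8\,e_{\theta_i}\cdot u_i)\Big],\\
q(\theta)&=\E\Big[b\prod_{i\in\cL}(1-16\,e_{\theta_i}\cdot v_i)\Big].
\end{align*}
If $p$ or $q$ vanishes identically, the coefficients computed below are zero and the claim is trivial. Otherwise, put $t_i=e^{\mathrm i\theta_i}$ and multiply each of $p$ and $q$ by $\prod_it_i$. We get polynomials of degree at most $2$ in each variable, with $\mathsf M(p)\mathsf M(q)\leq\mu$.

The constant Fourier coefficient of $q(\theta)$ is $\E[b]$. It corresponds to $r_i=1$ for all $i$, so (\ref{e_mah}) gives $|\E[b]|\leq2^{|\cL|}\mathsf M(q)$.

For $\eta\in\{-1,1\}^\cL$, the Fourier coefficient of $p(\theta)$ at frequency $\eta$ is $4^{|\cL|}\gamma_\eta$, where
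$$\gamma_\eta=\E\Big[\alpha\prod_{i\in\cL}(u_{i1}-\mathrm i\,\eta_iu_{i2})\Big].$$
It corresponds to $r_i\in\{0,2\}$ for all $i$, so $|\gamma_\eta|\leq4^{-|\cL|}\mathsf M(p)$. Each of $u_{i1}$ and $u_{i2}$ is a combination of $u_{i1}\pm\mathrm iu_{i2}$ with two coefficients of modulus $1/2$. Hence $|\E[\alpha\,u_{\cL,\kappa}]|\leq\max_\eta|\gamma_\eta|$. Multiplying the two bounds proves the lemma. \qed

\section*{Appendix B}
\setcounter{equation}{0}
\renewcommand{\theequation}{B\arabic{equation}}

We prove Proposition~\ref{p_N}. Below, $c$ denotes positive constants that depend only on $N$. By homogeneity we may assume that all four functions have average $1$. Let
$$\Delta_a=\max_{\cL,\kappa}|\E[(a_0-a_1)u_{\cL,\kappa}]|,$$
and define $\Delta_b$ in the same way from $b_0-b_1$ and $v_{\cL,\kappa}$. The numbers $q_{kl}=Q^n(a_k,b_l)$ lie between $(3/4)^N$ and $(5/4)^N$. We have
\begin{align*}
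q_{00}q_{11}-q_{01}q_{10}&=q_{11}(q_{00}-q_{01}-q_{10}+q_{11})\\
&\quad-(q_{01}-q_{11})(q_{10}-q_{11}).
\end{align*}
By (\ref{e_Qexp}), each of the two terms is at most $c\rho\Delta_a\Delta_b$ in absolute value. Thus
\begin{align}\label{e_B1}
q_{01}q_{10}\geq q_{00}q_{11}(1-c\rho\Delta_a\Delta_b).
\end{align}

Let $d=\Lambda(a_0\otimes b_0/q_{00}-a_1\otimes b_1/q_{11})$. This is the $\ell_1$ distance between the eavesdropper's two conditional pmfs. Lemma~\ref{l_est} with $\cL=\emptyset$ gives $|1/q_{00}-1/q_{11}|\leq cd$. Using the lemma again, we get
\begin{align}\label{e_B2}
|\E[(a_0\otimes b_0-a_1\otimes b_1)\,\zeta]|\leq cd
\end{align}
both for $\zeta=v_{\cL,\kappa}$ and for $\zeta=\prod_{i\in\cL}\xi_{\theta_i}$.

The first choice gives $\Delta_b\leq cd$. For the second choice, (\ref{e_fact}) shows that $|\E[(a_1\otimes(b_0-b_1))\zeta]|\leq c\Delta_b$. So (\ref{e_B2}) gives $|\E[((a_0-a_1)\otimes b_0)\zeta]|\leq cd$, and Lemma~\ref{l_mah} gives $\Delta_a\leq cd$. By (\ref{e_B1}), the square of the right side of (\ref{e_ggk}) is at least $q_{00}q_{11}(1-c\rho d^2)$.

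The Bhattacharyya coefficient of two pmfs at $\ell_1$ distance $d$ is at most $\sqrt{1-d^2/4}$. So the square of the left side of (\ref{e_ggk}) is at most $q_{00}q_{11}(1-d^2/4)$. The inequality follows once $c\rho\leq1/4$. \qed

\end{document}
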